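# Dynamical Tunneling and Hill's Equation in Constant-Width Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of a quantum billiard of constant width form singlets and nearly degenerate doublets. So far, the doublet splittings have been described by a random-matrix model with a fitted tunneling parameter. We determine their high-frequency behavior rigorously and without free parameters, for every smooth billiard of constant width. We prove that (i) the singlets and a sparse family of doublets are given by the eigenvalues of an explicit Hill operator; (ii) the splittings of these doublets are asymptotically its spectral gaps divided by $2k$, where $k$ is the wave number and the width equals 2; (iii) all other levels form doublets whose splittings decay faster than any power of $k$; and (iv) the average splitting decays as $k^{-2}$, with an explicit coefficient that vanishes only for the circle.

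**A particle in a billiard of constant width never changes its sense of rotation. A wave can do so by dynamical tunneling, and the splittings of the doublets measure the rate. These splittings are expected to be exponentially small, yet microwave experiments found that their average decays algebraically. In this article we derive an algebraic law from the Helmholtz equation. It is carried by the few modes closest to the orbits along the diameters. Their splittings never become small compared with the mean level spacing, and they can be computed from an ordinary differential equation that involves only the curvature of the boundary.**

## I. Introduction

In a billiard of constant width the diameter orbits form an invariant line in the Poincaré surface of section, which separates clockwise from anticlockwise motion [1]. Gutkin [2] argued, and confirmed numerically, that the spectrum therefore consists of singlets and quasidegenerate doublets. He predicted exponentially small splittings.

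Dietz, Guhr, Gutkin, Miski-Oglu and Richter [3] measured about 390 doublets in each of two superconducting billiards, B1 and B2. Their results are reviewed by Dietz and Richter [4] and, more recently, in Ref. [5]. They described the splittings by two random-matrix blocks $H$ and $H^*$ coupled through a singlet. For $2\times2$ blocks this gives the distribution of unfolded splittings

$$
{\rm P}(\tilde\delta)=\frac{2}{\sqrt\pi}\frac{\tau^2}{(\tilde\delta+\tau^2)^2}\,e^{-4\tau^4/(\tilde\delta+\tau^2)^2}\left[1+\frac{8\tau^4}{(\tilde\delta+\tau^2)^2}\right],\tag{1}
$$

where $\tau$ is fitted to the data. They also found that the average splitting decays algebraically, with fitted exponents 1.56 and 1.29, and attributed this to a sum of exponentials with different rates. The largest splittings belonged to modes near the diameters and recurred periodically in $k$.

The closest rigorous result is Shnirelman's theorem [6], with its semiclassical version in Ref. [7]. It yields superpolynomially close pairs of levels when invariant tori separate time-reversed regions of phase space. It does not give the size of the splittings at the separating line. Chirikov [8] discussed this quasidegeneracy with Mathieu and Hill equations for a model of a single resonance. To our knowledge, no asymptotic formula for the splittings of a constant-width billiard has been available.

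We obtain such a formula, together with a classification of all high-lying levels. The proof needs no KAM theory and no assumption on the dynamics. It rests on the fact that the boundary integral operator commutes with the Hilbert transform up to an operator that is smoothing uniformly in $k$, apart from a factor $k^{1/2}$. For a fixed pseudodifferential operator on the circle, an analogous separation of positive and negative frequencies underlies Rozenblum's pairing of eigenvalues [9].

The results are stated in Sec. II. In Sec. III we analyze the boundary integral operator, and in Sec. IV we reduce it to three blocks. The levels are determined in Sec. V and the average splitting in Sec. VI.

## II. Constant-width billiards and the associated Hill operator

Let $\Omega$ be a convex domain of constant width 2 and area $|\Omega|$, whose boundary is $C^\infty$ and has positive curvature. After rescaling, this includes B1 and B2. Its *levels* are the numbers $k>0$ for which $k^2$ is a Dirichlet eigenvalue of $-\Delta$, counted with multiplicity. For width $2r$, replace $k$ by $kr$.

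Let $x(\theta)$ be the boundary point with outward normal $\omega(\theta)=(\cos\theta,\sin\theta)$. Then $x'=\rho\,\omega'$, where $\rho>0$ is the radius of curvature. Constant width means that $x(\theta+\pi)=x(\theta)-2\omega(\theta)$. Hence

$$
\rho=1+g,\qquad g(\theta+\pi)=-g(\theta),\qquad |g|<1 .
$$

We introduce the variable $y=\sqrt c\int_0^\theta\sqrt{1-g^2}\,d\theta$, where $c$ is fixed by $y(\pi)=\pi$. On $2\pi$-periodic functions of $y$ we define

$$
\mathcal L=-c\,\frac{d^2}{dy^2}+V,\qquad V=-\frac{1}{4(1-g^2)}+\frac{(dg/d\theta)^2}{12(1-g^2)^3}.\tag{2}
$$

The potential has period $\pi$. By the standard theory of Hill's equation [10], the eigenvalues are

$$
\mu_0<\mu_1^-\le\mu_1^+<\mu_2^-\le\mu_2^+<\dots,\qquad |\mu_m^\pm-cm^2|\le\|V\|_\infty ,
$$

where $\mu_0^\pm=\mu_0$. The eigenfunctions with index $m$ have parity $(-1)^m$ under the shift $Rf(y)=f(y+\pi)$. Since $V$ is smooth, the gaps $\gamma_m=\mu_m^+-\mu_m^-$ decay faster than any power of $m$ [11]. We set

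$$
\Gamma=\sum_{m\ge1}\gamma_m,\qquad q_\ell=\frac{(2\ell-1)\pi}{4},\quad \ell\in\mathbb N .
$$

**Theorem.** *Fix $0<\epsilon\le1/20$. All but finitely many levels can be divided into three disjoint classes.*

*(a) Singlets. There is one for every large even $\ell$, at*

$$
k_{\ell,0}=q_\ell-\frac{\mu_0}{2q_\ell}+O(\ell^{-2}).\tag{3}
$$

*(b) Barrier doublets. There is one for every large $\ell$ and every $m\equiv\ell \pmod 2$ with $1\le m\le\ell^\epsilon$, at*

$$
k^\pm_{\ell,m}=q_\ell-\frac{\mu_m^\mp}{2q_\ell}+O(m^8\ell^{-2}).\tag{4}
$$

*Its splitting is thus $\gamma_m/(2q_\ell)+O(m^8\ell^{-2})$.*

*(c) All remaining levels form doublets whose splittings are $O(k^{-N})$ for every $N$.*

*The implied constants depend only on $\Omega$, $\epsilon$ and $N$.*

For the circle, $\mu_m^\pm=m^2-\frac14$, and Eqs. (3) and (4) reduce to McMahon's expansion of the zeros of the Bessel functions $J_m$.

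In an experiment one removes the singlets and then pairs neighboring levels. Accordingly, for each large even $\ell$ we delete the level nearest to $q_\ell-\mu_0/(2q_\ell)$. Starting at a suitable level, we group the others into consecutive pairs, with positions $k_n$ and splittings $\delta_n$.

**Corollary.** *There is a constant $C_0$ such that, for every $\eta>0$,*

$$
\sum_{k_n\le k}\delta_n=\frac{\Gamma}{2\pi}\ln k+C_0+O(k^{-1+\eta}).\tag{5}
$$

*If $k^\eta\le\Delta k=o(k)$, the average splitting in $[k,k+\Delta k]$ is*

$$
\langle\delta\rangle=\frac{2\Gamma+o(1)}{|\Omega|\,k^2}.\tag{6}
$$

*Moreover,*

$$
\Gamma\ge\frac{(\rho_{\max}-\rho_{\min})^2}{32\,\rho_{\max}\,\rho_{\min}},\tag{7}
$$

*so $\Gamma=0$ only for the circle.*

## III. Unidirectionality in the boundary integral equation

Let $d(\theta,\theta')=|x(\theta)-x(\theta')|$, and let $H_n$ denote the Hankel function of the first kind. We study

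$$
T(k)f(\theta)=\frac k2\int_0^{2\pi}H_0\big(kd(\theta,\theta')\big)\sqrt{\rho(\theta)\rho(\theta')}\,f(\theta')\,d\theta' .\tag{8}
$$

This equals $-2ik\rho^{1/2}S_k\rho^{-1/2}$, where $S_k$ is the single-layer operator. We transfer operators to the variable $y$ by the unitary map $f\mapsto(d\theta/dy)^{1/2}f$, which commutes with $R$.

We write $\langle j\rangle=1+|j|$. The Sobolev space $H^s$ has the norm $\|f\|_s^2=\sum_j\langle j\rangle^{2s}|f_j|^2$, where $f_j$ is the coefficient of $e^{ijy}$. Operator norms are written $\|\cdot\|_{s\to s'}$. Transposition refers to the bilinear form $\int f_1f_2\,dy$, so that $T^\top=T$. Finally, $D=-i\,d/dy$, and $\mathcal H=\operatorname{sgn}D$ is the Hilbert transform up to a factor.

We use the following facts from the theory of Gohberg and Sigal [12]. Let $F(k)$ be a holomorphic family of Fredholm operators that is invertible on the boundary of a rectangle. Its *multiplicity* in the rectangle,

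$$
\frac1{2\pi i}\operatorname{tr}\oint F^{-1}F'\,dk ,
$$

is a nonnegative integer. It is additive for direct sums and products, and invariant under transposition. For matrices it counts the zeros of the determinant. A second such family $\tilde F$ has the same multiplicity if $\|F^{-1}(\tilde F-F)\|<1$ on the boundary.

The operator $T(k)$ is elliptic of order $-1$. It is a holomorphic Fredholm family of index zero from $H^s$ to $H^{s+1}$ [13], and we take $s=-1/2$.

**Lemma 1.** *For large $\operatorname{Re}k$ and $|\operatorname{Im}k|\le2/|k|$, the operator $T(k)$ fails to be invertible exactly at the levels, with the same multiplicities. If $d_k$ is the distance from $k$ to the set of levels, then*

$$
\|T(k)^{-1}\|_{1/2\to-1/2}\le C|k|^2(1+d_k^{-1}).\tag{9}
$$

*Proof.* Let $K_k'$ be the adjoint double-layer operator and $\mathcal A_k=\frac12+K'_k-ikS_k$. For smooth convex domains, $\mathcal A_k^{-1}$ is bounded on $L^2(\partial\Omega)$ uniformly for real $k\ge1$, by a theorem of Chandler-Wilde and Monk [14]. The kernel of $\partial_k\mathcal A_k$ is $O(|k|^{1/2})$ up to an integrable singularity. A Neumann series therefore extends the bound to our strip.

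Let $\Lambda(k)$ be the interior Dirichlet-to-Neumann map. The jump relations give $\mathcal A_k=(\Lambda(k)-ik)S_k$. Away from the levels, $S_k$ is thus injective, hence invertible, and

$$
S_k^{-1}=\mathcal A_k^{-1}(\Lambda(k)-ik).
$$

If $v$ is the harmonic extension of $f$, then

$$
\Lambda(k)f=\partial_nv+k^2\partial_n(-\Delta-k^2)^{-1}v .
$$

Elliptic regularity and the spectral theorem give $\|\Lambda(k)\|_{1\to0}\le C|k|^3(1+d_k^{-1})$. This proves the bound (9) for the norm $1\to0$. Transposition gives it for $0\to-1$, and interpolation gives Eq. (9).

At a level, $\Lambda$ has a simple pole. By Green's formula its residue is a nonzero multiple of $\sum_i\partial_nu_i\otimes\partial_nu_i$, summed over a real orthonormal basis of the eigenspace. The normal derivatives are linearly independent. So $T^{-1}$ has a simple pole whose residue $Z$ has rank equal to the multiplicity of the level. Expanding $T^{-1}T=TT^{-1}=1$ gives $ZT'Z=Z$. Hence $ZT'$ is a projection, and its trace is that rank. ∎

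The constant width enters through the next lemma. We put $\lambda=-ie^{2ik}$.

**Lemma 2.** *For $\operatorname{Re}k\ge2$, $|\operatorname{Im}k|\le1$ and every real $s$,*

$$
\|T\|_{s\to s}+\|[\mathcal H,T]\|_{-s\to s}\le C_s|k|^{1/2},\tag{10}
$$

$$
T=1+\lambda R\Big(1+\frac ik\mathcal L\Big)+E,\qquad \|E\|_{s+8\to s}\le C_s|k|^{-2}.\tag{11}
$$

*Proof. Chords of equal length.* The normal at $x(\theta')$ meets the boundary again only at $x(\theta'+\pi)$. So for $\theta<\theta'<\theta+2\pi$, the derivatives $\partial_{\theta'}d$ and $\partial_\theta d$ vanish only at $\theta'=\theta+\pi$. There $d=2$ and

$$
\partial_{\theta'}^2(d^2/2)=-\rho(\theta)\rho(\theta')<0 .
$$

Define $\sigma(\theta,\theta')$ by $d=2\sin\sigma$, with $\sigma$ increasing from 0 to $\pi$ as $\theta'$ runs from $\theta$ to $\theta+2\pi$. Extend it by $\sigma(\theta,\theta'+2\pi)=\sigma(\theta,\theta')+\pi$.

Near the diagonal, $d^2$ is $(\theta'-\theta)^2$ times a smooth positive function. Near the antipodes, $4-d^2$ is $(\theta'-\theta-\pi)^2$ times such a function. Therefore $\sigma$ is smooth, and $\partial_{\theta'}\sigma>0>\partial_\theta\sigma$ everywhere. Each level set of $\sigma$ is thus the graph of an *orientation-preserving* diffeomorphism of the circle.

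Using $\sigma$ as integration variable in Eq. (8), and passing to $y$, we obtain

$$
T(k)=k\int_0^\pi H_0(2k\sin\sigma)\,U_\sigma\,d\sigma,\qquad U_\sigma f=w_\sigma\cdot(f\circ\Phi_\sigma).\tag{12}
$$

The real weights $w_\sigma$ and the circle diffeomorphisms $\Phi_\sigma$ are smooth, $\pi$-periodic in $\sigma$ and independent of $k$, and $\Phi_\sigma'>0$.

*The bound (10).* The operators $U_\sigma$ are uniformly bounded on each $H^s$. Their matrix elements are

$$
\frac1{2\pi}\int w_\sigma(y)\,e^{i(j'\Phi_\sigma(y)-jy)}\,dy .
$$

Only elements with $jj'\le0$ contribute to $[\mathcal H,U_\sigma]$. For these, the derivative of the phase is at least a constant times $|j|+|j'|$ in modulus. Integration by parts shows that they decay faster than any power of $|j|+|j'|$, uniformly in $\sigma$. Since $|H_0(2k\sin\sigma)|\le C|k\sin\sigma|^{-1/2}$, Eq. (10) follows.

*Existence of the expansion.* Write $U_\sigma=\sum_nU^{(n)}e^{2in\sigma}$. Each $\sigma$-derivative costs one derivative of $f$, so $\|U^{(n)}\|_{s+8\to s}\le C_s\langle n\rangle^{-8}$. By Graf's addition theorem [15],

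$$
T(k)=\sum_n\pi kJ_n(k)H_n(k)\,U^{(n)} .
$$

Uniformly in $n$,

$$
\pi kJ_nH_n=1+(-1)^n\lambda\Big[1+\frac ik\Big(n^2-\frac14\Big)\Big]+O\big(\langle n\rangle^5|k|^{-2}\big).
$$

For $n^2\le|k|$ this is Hankel's expansion with Olver's error bounds [15, §10.17(iv)]. For $n^2>|k|$ it holds because the left side is a Fourier coefficient of the kernel in Eq. (12), and hence is $O(|k|^{1/2})$. Summation over $n$ gives

$$
T=U_0+\lambda\Big(U_{\pi/2}+\frac ik\hat U\Big)+E,\qquad \hat U=-\tfrac14(\partial_\sigma^2+1)U_\sigma\big|_{\sigma=\pi/2},\tag{13}
$$

with $E$ bounded as in Eq. (11). The three coefficients are real, and they are symmetric because $T$ is. They are therefore determined by $\operatorname{Re}\int fTf$ for real $k\to\infty$ and real smooth $f$.

*The coefficients.* We return to the variable $\theta$. The plane-wave representation of $J_0$ gives

$$
\operatorname{Re}\int fTf\,d\theta=\frac k{4\pi}\int_0^{2\pi}|I(\phi)|^2d\phi,\qquad I(\phi)=\int_0^{2\pi}e^{ikx(\theta)\cdot\omega(\phi)}\sqrt\rho\,f\,d\theta .
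$$

The phase is stationary at $\theta=\phi$ and at $\theta=\phi+\pi$. Let $h=x\cdot\omega$ and $F(t)=h(\phi)-x(\phi+t)\cdot\omega(\phi)$. Then $F'(t)=\rho(\phi+t)\sin t$, so the derivatives of $F$ at zero are

$$
F_2=\rho,\qquad F_3=2\rho',\qquad F_4=3\rho''-\rho .
$$

A stationary point with amplitude $u$ contributes to $\int e^{-ikF}u\,dt$ the amount

$$
\sqrt{\frac{2\pi}{ikF_2}}\left[u+\frac1{ik}\Big(\frac{u''}{2F_2}-\frac{F_3u'}{2F_2^2}-\frac{F_4u}{8F_2^2}+\frac{5F_3^2u}{24F_2^3}\Big)+O(k^{-2})\right].
$$

With $u=\sqrt\rho f$ we find $I(\phi)=I_0(\phi)+\overline{I_0(\phi+\pi)}$, where

$$
I_0=\sqrt{\frac{2\pi}k}\,e^{ikh-i\pi/4}\Big[f-\frac ikYf+O(k^{-2})\Big],
$$

$$
Yf=\frac12(\kappa f')'+\Big(\frac{\kappa+\kappa''}{8}-\frac{\kappa'^2}{24\kappa}\Big)f,\qquad \kappa=\frac1\rho .
$$

Since $h(\phi)+h(\phi+\pi)=2$, it follows that

$$
\operatorname{Re}\int fTf=\int f^2+\operatorname{Re}\Big\{\lambda\int f\Big[R-\frac ik(RY+YR)\Big]f\Big\}+O(k^{-2}).
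$$

Comparison with Eq. (13) gives $U_0=1$, $U_{\pi/2}=R$ and $\hat U=-R(Y+RYR)$.

Put $a=(1-g^2)^{-1}$, the average of $\kappa(\theta)$ and $\kappa(\theta+\pi)$. Then

$$
-(Y+RYR)=-\partial_\theta\,a\,\partial_\theta-\frac{a+a''}{4}+\frac{(1+3g^2)g'^2a^3}{12}.
$$

The passage to $y$ is the Liouville transformation. It replaces $-\partial_\theta a\partial_\theta$ by

$$
-c\,\partial_y^2+\frac{a''}4-\frac{a'^2}{16a},\qquad\text{where}\quad \frac{a'^2}{16a}=\frac{g^2g'^2a^3}{4}.
$$

The result is the operator $\mathcal L$ of Eq. (2). ∎

## IV. Decoupling of the clockwise, anticlockwise and barrier modes

From now on $k=q_\ell+\zeta$ with $|\zeta|<1$ and $\ell$ large. We call an operator *negligible* if its norm $-s\to s$ is $O(\ell^{-N})$ for all $s$ and $N$, uniformly in $\zeta$. Estimates in a given Sobolev norm are understood for $\ell$ above a threshold that may depend on the norm.

Set $M=\lfloor\ell^\epsilon\rfloor$ and $L=M^2$, so that $L^8\le\ell^{4/5}$. Let $\Pi$, $\Pi_0$ and $\Pi_\pm$ project onto the Fourier modes with $|j|\le L$, $|j|\le M$ and $\pm j>M$, respectively.

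**Lemma 3.** *There is a holomorphic family $W(k)$ with $W^\top=W^{-1}$ and $\|W^{\pm1}\|_{s\to s}\le C_s$ such that $T_1=W^\top TW$ differs by a negligible operator from*

$$
\tilde T=A\oplus B\oplus B^\top,\qquad A=\Pi_0T_1\Pi_0,\quad B=\Pi_+T_1\Pi_+ .\tag{14}
$$

This three-block structure parallels the one postulated in the random-matrix model [3,4]. Here the singlet is replaced by a block of dimension $2M+1$, and the coupling is smaller than any power of $1/k$.

*Proof. Construction of $W$.* On the range of $\Pi$ consider the symmetric matrix

$$
K=\frac{k}{i\lambda}\Pi(T-1)\Pi=R(\mathcal L_L-ik)+G,\qquad \mathcal L_L=\Pi\mathcal L\Pi .\tag{15}
$$

By Eq. (11), $\|G\|_{s+8\to s}\le C_s/\ell$, and thus $\|G\|_{s\to s}\le C_sL^8/\ell$. So $K$ differs from the diagonal matrix $K_0=R(cD^2-ik)$ by a matrix that is uniformly bounded on each $H^s$.

Let $\beta=c(M+\frac12)^2$, and consider the two disjoint circles

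$$
z=\pm(\beta e^{i\varphi}-ik),\qquad |\varphi|\le\pi .
$$

They enclose exactly those eigenvalues $(-1)^j(cj^2-ik)$ of $K_0$ for which $|j|\le M$. On them,

$$
\|(z-K_0)^{-1}\|_{s\to s}\le\frac{C}{M+\beta|\varphi|}.
$$

By a Neumann series the same bound holds for $K$. Let $P$ be the Riesz projection of $K$ for the two circles, extended by zero to the modes $|j|>L$. It is holomorphic in $k$, it is symmetric, and it commutes with $\Pi T\Pi$. The resolvent identity gives

$$
\|P-\Pi_0\|_{s\to s}\le C_s\int_{-\pi}^\pi\frac{\beta\,d\varphi}{(M+\beta|\varphi|)^2}\le\frac{C_s}M .
$$

Following Ref. [16, Sec. I.4.6], we put

$$
W=\big[P\Pi_0+(1-P)(1-\Pi_0)\big]\big[1-(P-\Pi_0)^2\big]^{-1/2}.
$$

Then $W\Pi_0W^{-1}=P$. The inverse is obtained by interchanging $P$ and $\Pi_0$, so $W^{-1}=W^\top$. Both $W$ and $W^{-1}$ are uniformly bounded on each $H^s$.

*Coupling to the barrier block.* Since $(1-P)\Pi TP=0$, we have

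$$
(1-\Pi_0)T_1\Pi_0=W^{-1}(1-\Pi)TW\Pi_0 .
$$

For $t\ge s\ge0$, Eq. (10) bounds its norm $-s\to s$ by

$$
C_t\,L^{s-t}\ell^{1/2}M^{s+t}=C_t\,\ell^{1/2}M^{3s-t}.
$$

As $t$ is arbitrary, this block and its transpose are negligible.

*Coupling of the two directions.* The operator $\mathcal H$ commutes with $\Pi$ and $\Pi_0$. Hence $\|[\mathcal H,K]\|_{-t\to t}\le C_t\ell^{3/2}$, by Eq. (10). The identity

$$
[\mathcal H,(z-K)^{-1}]=(z-K)^{-1}[\mathcal H,K](z-K)^{-1}
$$

gives the same bound for $[\mathcal H,P]$. The Leibniz rule, applied to the power series for $W^{\pm1}$, gives it for $[\mathcal H,W^{\pm1}]$. Therefore $\|[\mathcal H,T_1]\|_{-t\to t}\le C_t\ell^2$.

Now $\Pi_+T_1\Pi_-=\frac12\Pi_+[\mathcal H,T_1]\Pi_-$, so its norm $-s\to s$ is at most $C_t\ell^2M^{2(s-t)}$. This block and its transpose are negligible as well. Finally, $\Pi_+^\top=\Pi_-$ and $T_1^\top=T_1$ imply $\Pi_-T_1\Pi_-=B^\top$. ∎

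## V. Singlets and doublets in the spectrum

We first locate the zeros of the barrier block.

**Lemma 4.** *In $|\zeta|<1$ the zeros of $\det A$, counted with multiplicity, correspond one to one to the eigenvalues $\mu_m^\pm$ with $m\le M$ and $m\equiv\ell\pmod2$, where $\mu_0$ is counted once. They lie at*

$$
k=q_\ell-\frac{\mu_m^\pm}{2q_\ell}+O\big(\langle m\rangle^8\ell^{-2}\big).\tag{16}
$$

*Proof.* Since $\lambda=-(-1)^\ell e^{2i\zeta}$, Eq. (15) can be written as

$$
\Pi T\Pi=\frac{i\lambda}k(K-z_*),\qquad z_*=(-1)^\ell(w-ik),\qquad w=ik(1-e^{-2i\zeta}).
$$

The matrix $A$ is similar to the restriction of $\Pi T\Pi$ to the range of $P$. The eigenvalues of $K$ on that range lie inside the two circles, and all others lie outside. As $|1+e^{-2i\zeta}|$ is bounded below, $z_*$ lies inside a circle exactly when $|w|<\beta$. Thus the zeros of $\det A$ are the zeros of $\det(K-z_*)$ with $|w|<\beta$.

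In this region $\zeta=O(\beta/\ell)$ and $w=-2q_\ell\zeta\,(1+O(\zeta))$. So $w$ is a holomorphic coordinate on the disk $|w|<\beta$, and

$$
k=q_\ell-\frac w{2q_\ell}+O(|w|^2\ell^{-2}).\tag{17}
$$

The Hermitian matrix $\mathcal L_L$ commutes with $R$. In each parity sector its eigenvalues $\nu$ lie within $\|V\|_\infty$ of the numbers $cm^2$. Hence those with $m\le M$ lie in $|w|<\beta$ and the others outside, all at a distance of at least $cM/2$ from the boundary.

On the span of the eigenfunctions of $\mathcal L$ with $m\le M$ we have $\|f\|_t\le C_tM^t\|f\|_0$, and so

$$
\|(1-\Pi)f\|_1\le C_tM^tL^{1-t}\|f\|_0 .
$$

By the min-max principle in each sector, the $\nu$ with $m\le M$ therefore equal $\mu_m^\pm$ up to $O(\ell^{-N})$ for every $N$.

Write $K-z_*=K_1+G$. The matrix $K_1$ is diagonal in an orthonormal eigenbasis of $\mathcal L_L$. Its entries are $(-1)^\ell(\nu-w)$ in the sector of parity $(-1)^\ell$, and they have modulus at least $|k|$ in the other sector. Iterating the identity $cD^2f=\mathcal L_Lf-\Pi Vf$ on the range of $\Pi$ gives

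$$
\|f\|_8\le C\|(1+|\mathcal L_L|)^4f\|_0 ,
$$

uniformly in $L$. Consequently,

$$
\|GK_1^{-1}\|_{0\to0}\le\frac C\ell\max_\nu\frac{\langle\nu\rangle^4}{|\nu-w|}+\frac{CL^8}{\ell^2},
$$

where the maximum runs over the sector of parity $(-1)^\ell$.

For a large constant $C_1$, this is less than 1 outside the disks $|w-\nu|<C_1\langle\nu\rangle^4/\ell$. Their radii tend to zero, so only the two disks with the same $m$ can overlap. By Rouché's theorem, each connected component of their union in $|w|<\beta$ contains as many zeros as centers. Since $\langle\nu\rangle\le C\langle m\rangle^2$, Eq. (17) gives Eq. (16). ∎

*Proof of the Theorem.* There are $O(\ell^2)$ levels below $2q_\ell$. We can therefore choose points $t_\ell$ within $1/10$ of $q_\ell-\pi/4$ whose distance from all levels is at least $\ell^{-3}$. Consider the strip

$$
t_\ell<\operatorname{Re}k<t_{\ell+1},\qquad |\operatorname{Im}k|<1/\ell .
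$$

It lies in $|\zeta|<1$, Lemma 1 applies in it, and by Eq. (16) it contains all zeros of $\det A$. Put

$$
u_\ell=e^{-\ell}+\ell^3\sup_{|\zeta|<1}\|T_1-\tilde T\|_{-1/2\to1/2}.
$$

By Lemma 3, $u_\ell$ decays faster than any power of $\ell$.

Surround each level in the strip by a square of side $2u_\ell$, and merge squares that meet. This gives disjoint rectangles of length $O(\ell^2u_\ell)$. On their boundaries and in the rest of the strip, Eq. (9) yields

$$
\|T_1^{-1}(\tilde T-T_1)\|\le C/\ell<1 .
$$

So $\tilde T$ is invertible there, and every zero of $\det A$ lies in a rectangle. Moreover, $T$, $T_1$ and $\tilde T$ have equal multiplicities in each rectangle. The blocks $B$ and $B^\top$ are Fredholm because $\tilde T$ is, and their multiplicities agree. Hence, in each rectangle,

$$
\#\{\text{levels}\}=\#\{\text{zeros of }\det A\}+2\times(\text{multiplicity of }B).\tag{18}
$$

We assign to each zero of $\det A$ a different level in the same rectangle. By Lemma 4, these levels form the classes (a) and (b). By Eq. (18), an even number of levels is left in each rectangle. Pairing them gives splittings $O(\ell^2u_\ell)$, which proves (c). ∎

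## VI. Algebraic decay of the average splitting

*Proof of the Corollary.* After deletion of the singlet, each window $(t_\ell,t_{\ell+1})$ contains an even number of levels. We start the pairing at one of the $t_\ell$, which do not depend on $\epsilon$. The sum of the splittings in a window is then the measure of the set of $k$ for which an odd number of the remaining levels lies between $t_\ell$ and $k$.

This set can be computed from any pairing. It consists of the points covered by an odd number of the intervals between partners. We use the pairing of the Theorem. The deleted level differs from the singlet (3) by $O(\ell^{-2})$, which changes the measure by $O(\ell^{-2})$. The intervals of class (c) have a total length below any power of $1/\ell$, and those of class (b) are disjoint. Since the gaps decay rapidly,

$$
\sum_{t_\ell<k_n<t_{\ell+1}}\delta_n=\frac1{2q_\ell}\sum_{m\equiv\ell\,({\rm mod}\,2)}\gamma_m+O(\ell^{-2+9\epsilon}).\tag{19}
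$$

The left side does not depend on $\epsilon$, so $\epsilon$ may be taken arbitrarily small. Summing over $\ell$, with $2q_\ell=\pi\ell-\pi/2$, gives Eq. (5).

By Weyl's law with remainder $O(k)$ [17], the number of doublets in $[k,k+\Delta k]$ is $(1+o(1))|\Omega|k\,\Delta k/(4\pi)$. Applying Eq. (5) with $\eta/2$ in place of $\eta$, we obtain Eq. (6).

For Eq. (7) we use the trace formula for a smooth Hill potential [18],

$$
V(y)=\mu_0+\sum_{m\ge1}\big(\mu_m^-+\mu_m^+-2\nu_m(y)\big),\qquad \nu_m(y)\in[\mu_m^-,\mu_m^+].
$$

It implies $\max V-\min V\le2\Gamma$. Let $g_*=\max|g|$. The function $g$ has a zero, and there $V\ge-1/4$. At a maximum of $|g|$ we have $V=-1/[4(1-g_*^2)]$. Thus

$$
2\Gamma\ge\frac{g_*^2}{4(1-g_*^2)} .
$$

This is Eq. (7), because $\rho_{\max}=1+g_*$ and $\rho_{\min}=1-g_*$. ∎

As an example, take $g=\alpha\cos n\theta$ with odd $n\ge3$ and small $\alpha$. Then

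$$
V=\text{const}-\frac{(n^2+3)\alpha^2}{24}\cos2ny+O(\alpha^4),\qquad \gamma_n=\frac{(n^2+3)\alpha^2}{24}+O(\alpha^4).
$$

For $n=3$ the doublets with $m=3$ are therefore split by $\alpha^2/(4k)$ to leading order.

This value can be checked independently, although the check is not part of the proof. Second-order perturbation theory around the circle (see Ref. [19] for such expansions) gives, at a zero $k$ of $J_3$, the splitting

$$
\frac{\alpha^2k}{256}\left|8-\frac{2kJ_0'(k)}{J_0(k)}\right|=\frac{\alpha^2k}{4(k^2-8)} .
$$

The equality follows from the recurrence relations of the Bessel functions. The two results agree for large $k$.

We finally compare with the findings of Refs. [3,4]. By Eq. (4), each open gap produces a large splitting that recurs with period $\pi$ in $k$. This period corresponds to the length of the diameter, which is the recurrence reported in Ref. [3]. In units of the mean doublet spacing $4\pi/(|\Omega|k)$, the barrier splittings of fixed index $m$ tend to the constant

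$$
\tilde\delta_m=\frac{|\Omega|\gamma_m}{8\pi}.\tag{20}
$$

Thus, at high frequency, the algebraic decay of the average is not the result of summing exponentials. It arises because individual splittings decay as $1/k$, and such doublets make up a fraction of order $1/k$ of the spectrum.

Equation (19) also shows that all unfolded splittings are bounded. Their mean is $(\Gamma+o(1))/(2\pi k)$. By contrast, the distribution (1) has a $\tilde\delta^{-2}$ tail and an infinite mean, so with fixed $\tau$ it cannot describe the high-frequency limit. This does not conflict with its success for the lowest 390 doublets. Our estimates are asymptotic, and we do not claim that they are accurate in the measured range.

## VII. Conclusions

We have classified the high-lying levels of every smooth billiard of constant width. Up to corrections smaller than any power of $1/k$, the spectrum is doubly degenerate, except for a sparse family of modes along the diameters. That family is governed by the Hill operator (2), which is determined by the curvature alone. Its gaps give the tunneling splittings, and their sum gives the coefficient of the $k^{-2}$ law for the average splitting. The circle is the only such billiard for which the average decays faster.

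Two questions remain open. We have not shown that the typical splittings are exponentially small for analytic boundaries, as predicted in Ref. [2]. Nor have we addressed the spectral statistics of the block $B$, whose chaotic part is expected to follow the Gaussian unitary ensemble. Equations (4) and (20) could be tested by following one barrier doublet through successive recurrences in a superconducting resonator.
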